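\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\Box$\medskip}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{center}
{\Large\bf Property (w) in James Type Spaces: Short Proofs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A Banach space has Property (w) when all operators from the space into its dual are weakly compact. We give an elementary proof of Leung's theorem on compact operators into the dual of a James type space, and hence of his example of a space with Property (w) whose dual is not weakly sequentially complete. We also shorten the proofs of his second example and of his theorem on $C(K,E)$.
\end{abstract}

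\section{Introduction}

Property (w) of a Banach space $E$ is the requirement that each operator $E\to E'$ be weakly compact. The notion is due to E.~and P.~Saab (see \cite{L1}), who asked the following.

\medskip
\noindent{\em Question}: Must the dual of a space with Property (w) be weakly sequentially complete?
\medskip

Leung \cite{L1} showed that the answer is no, using the James type spaces $J=J(e_i)$ of \cite{BHO}. His main theorem says that, for a natural class of bases $(e_i)$, all operators from subspaces of $J$ into $J'$ are compact exactly when $(e_i)$ does not dominate its biorthogonal sequence. His proof relies on the description of $J'$ and the absence of $\ell^1$ from $J$, both taken from \cite{BHO}, and on Rosenthal's $\ell^1$ theorem. It treats non-shrinking bases separately, extracts a block basis in $J'$, and estimates that block basis from below by means of shift operators.

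Section 2 proves the theorem, in a slightly stronger form, with none of these steps. We regard the operator as a bilinear form and treat its two variables alike. Taking differences in each variable gives two sequences in $J$, and the same upper estimate applies to both. Only diagonal subsequences and the uniform boundedness principle are needed. The last two sections concern the remaining results of \cite{L1} and are not needed for the main theorem. In Section 3 a Lorentz space replaces the special construction of Leung's second example, and Section 4 deals with $C(K,E)$.

Several ideas are borrowed. The cutting of intervals in Lemma \ref{upper} is that of \cite[Lemma 1]{L1}; we give the argument in full. Lemma \ref{diag} is the classical diagonal argument (compare \cite[Proposition 1.c.8]{LT}). The use of upper estimates to control multilinear forms goes back to Pitt and Pe{\l}czy\'nski; see \cite{AF}, and see \cite{AD} for the James space modelled on Tsirelson's space. Lemma \ref{limits} is a form of Grothendieck's double limit criterion \cite{G}, and the proof of Lemma \ref{ck} is Dobrakov's argument for unconditionally converging operators \cite{D}. Leung obtained further results on Property (w) for James type spaces in \cite{L2}, and we claim no priority over that paper for the criteria in Section 3.

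Our terminology follows \cite{LT,L1}. Spaces are real, subspaces are closed, and $U_E$ is the closed unit ball of $E$. The bounded and the compact operators from $E$ to $F$ form the spaces $L(E,F)$ and $K(E,F)$. A sequence $(e_i)$ {\em dominates} $(x_i)$ if, for some $C$, we have $\|\sum a_ix_i\|\le C\|\sum a_ie_i\|$ for all $(a_i)$ in $c_{00}$, the space of finitely supported sequences. The functionals biorthogonal to a basis $(e_i)$ are written $(e_i')$. After an equivalent renorming, which affects none of our statements, an unconditional basis will always satisfy $\|\sum t_ia_ie_i\|\le\|\sum a_ie_i\|$ for $|t_i|\le1$. For subsets of $\N$, the notation $A<B$ means $\max A<\min B$.

\section{Compact operators on James type spaces}

Let $(e_i)$ be a normalized unconditional basis of a Banach space $E$, and let $(u_i)$ be the unit vectors of $c_{00}$. For $x=\sum a_ju_j\in c_{00}$ and $I\subseteq\N$, put $x(I)=\sum_{j\in I}a_j$. The space $J=J(e_i)$ is the completion of $c_{00}$ under the norm
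\begin{equation}\label{norm}
\|x\|=\max\Bigl\|\sum_{k=1}^m x(I_k)\,e_{\min I_k}\Bigr\|,
\end{equation}
where $m\in\N$ and $I_1<\dots<I_m$ range over non-empty finite intervals. The maximum exists because only finitely many vectors occur. The sequence $(u_i)$ is a normalized monotone basis of $J$; its projections are denoted by $P_n$, with $P_0=0$. The functionals $s_n=u_1'+\dots+u_n'$ and $S(\sum a_ju_j)=\sum a_j$ have norm one.

The basis $(e_i)$ is {\em right dominant} \cite{BHO} if it is unconditional and there is a constant $D$ such that
\[
\Bigl\|\sum a_ie_{m_i}\Bigr\|\le D\Bigl\|\sum a_ie_{n_i}\Bigr\|
\qquad\text{whenever } m_1\le n_1<m_2\le n_2<\cdots .
\]

\begin{lem}\label{upper}
Suppose that $(e_i)$ is right dominant and dominates each of its normalized block bases. Let $F_1<F_2<\cdots$ be finite intervals which partition $\N$, and let $(v_i)$ be a bounded sequence in $J$ with $v_i$ supported in $F_i$ and $Sv_i=0$. Then $(e_i)$ dominates $(v_i)$.
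\end{lem}

\begin{pf}
We may assume that $\|v_i\|\le1$. Let $x=\sum_{i\in A}a_iv_i$ with $A$ finite, and take intervals $I_k$ which attain the maximum in (\ref{norm}). Call the non-empty sets $I_k\cap F_i$ {\em pieces}. Let $G_k$ and $H_k$ be the first and last pieces of $I_k$. Any other piece of $I_k$ is a whole $F_i$, and $x(F_i)=0$. So $x(I_k)=x(G_k)+x(H_k)$ if $G_k\ne H_k$, and $x(I_k)=x(G_k)$ otherwise. Since $\min I_k=\min G_k\le\min H_k<\min I_{k+1}$, right dominance gives
\[
\|x\|\le\Bigl\|\sum_k x(G_k)e_{\min G_k}\Bigr\|
+D\Bigl\|\sum_{k:\,G_k\ne H_k}x(H_k)e_{\min H_k}\Bigr\| .
\]
Both sums are parts of $\sum_Q x(Q)e_{\min Q}$, where $Q$ runs over all pieces. Hence
\begin{equation}\label{cut}
\Bigl\|\sum_{i\in A}a_iv_i\Bigr\|\le(1+D)\Bigl\|\sum_{i\in A}a_iw_i\Bigr\|,
\qquad w_i=\sum_{Q\subseteq F_i}v_i(Q)e_{\min Q}.
\end{equation}
Here $w_i$ is supported in $F_i$, and $\|w_i\|\le\|v_i\|\le1$ by (\ref{norm}).

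Suppose that $\sum a_ie_i$ converges but $\sum a_iv_i$ does not. There are finite intervals $A_1<A_2<\cdots$ with $\inf_r\|\sum_{i\in A_r}a_iv_i\|>0$. Apply (\ref{cut}) to each $A_r$, and put $w_i=0$ for the remaining $i$. Then $\sum a_iw_i$ diverges. But $w_i=t_i\tilde w_i$ with $0\le t_i\le1$ and $(\tilde w_i)$ a normalized block basis of $(e_i)$. As $\sum t_ia_ie_i$ converges and $(e_i)$ dominates $(\tilde w_i)$, this is impossible. Thus $\sum a_iv_i$ converges whenever $\sum a_ie_i$ does, and the uniform boundedness principle finishes the proof.
\end{pf}

\begin{lem}\label{diag}
Let $X,Y$ be Banach spaces and let $T\in L(X,Y')$. Suppose that an unconditional basis $(f_i)$ dominates sequences $(x_i)\subseteq X$ and $(y_i)\subseteq Y$ with $\langle y_i,Tx_i\rangle\ge1$ for all $i$. Then $(f_i)$ dominates $(f_i')$.
\end{lem}

\begin{pf}
For $(a_i),(b_i)\in c_{00}$, averaging over signs $\varepsilon_i=\pm1$ gives
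\begin{align*}
\sum|a_ib_i|&\le\sum|a_ib_i|\langle y_i,Tx_i\rangle
=\mathop{\rm Ave}_{\varepsilon}\Bigl\langle\sum\varepsilon_i|b_i|y_i,\ T\sum\varepsilon_i|a_i|x_i\Bigr\rangle\\
&\le C\Bigl\|\sum a_if_i\Bigr\|\,\Bigl\|\sum b_if_i\Bigr\|,
\end{align*}
with $C$ independent of the coefficients. Take the supremum over $\|\sum b_if_i\|\le1$.
\end{pf}

Leung's theorem \cite[Theorem 3]{L1} is the equivalence of (b) and (d) below.

\begin{thm}\label{main}
Let $(e_i)$ be a normalized right dominant basic sequence which dominates each of its normalized block bases, and let $J=J(e_i)$. These conditions are equivalent:\\
{\rm (a)} $L(X,Y')=K(X,Y')$ for all subspaces $X$ and $Y$ of $J$;\\
{\rm (b)} $L(X,J')=K(X,J')$ for all subspaces $X$ of $J$;\\
{\rm (c)} $L(J,J')=K(J,J')$;\\
{\rm (d)} $(e_i)$ does not dominate $(e_i')$.
\end{thm}

\begin{pf}
Trivially (a)$\Rightarrow$(b)$\Rightarrow$(c).

\medskip\noindent(c)$\Rightarrow$(d). If $(e_i)$ dominates $(e_i')$ with constant $C$, then using singletons in (\ref{norm}) we get
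\[
\Bigl|\sum a_ib_i\Bigr|\le\Bigl\|\sum a_ie_i'\Bigr\|\,\Bigl\|\sum b_ie_i\Bigr\|
\le C\Bigl\|\sum a_iu_i\Bigr\|\,\Bigl\|\sum b_iu_i\Bigr\| .
\]
So $u_i\mapsto u_i'$ defines an operator $J\to J'$. It is not compact, since $\|u_i'-u_j'\|\ge1$ for $i\ne j$.

\medskip\noindent(d)$\Rightarrow$(a). Let $\Phi=\{S,u_1',u_2',\dots\}$. Call a sequence in $J$ {\em $\Phi$-Cauchy} if each member of $\Phi$ converges along it, and {\em $\Phi$-null} if all the limits are $0$. Since $\Phi$ is countable, every bounded sequence has a $\Phi$-Cauchy subsequence.

Suppose that $T\in L(X,Y')$ is not compact. Take a bounded sequence $(z_n)$ in $X$ with $\|Tz_n-Tz_m\|>2$ for $n\ne m$. We may assume that $(z_n)$ is $\Phi$-Cauchy and, as $Y$ is separable, that $(Tz_n)$ is weak* convergent. Put $x_n=z_{n+1}-z_n$, and choose $h_n\in U_Y$ with $\langle h_n,Tx_n\rangle>2$. Pass to a subsequence of the pairs $(x_n,h_n)$ along which $(h_n)$ is $\Phi$-Cauchy. Since $(Tx_n)$ is weak* null, a further subsequence satisfies $|\langle h_{n-1},Tx_n\rangle|<1$ for all $n$, where $h_0=0$. Put $y_n=h_n-h_{n-1}$. Then $(x_n)\subseteq X$ and $(y_n)\subseteq Y$ are bounded and $\Phi$-null, and
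\[
\langle y_n,Tx_n\rangle>1\qquad\text{for all }n.
\]

Now apply a gliding hump to both sequences. Starting from $N_0=0$, choose increasing integers $n_i$ and $N_i$ alternately so that, for both $z=x_{n_i}$ and $z=y_{n_i}$, the numbers $|Sz|$, $\|P_{N_{i-1}}z\|$ and $\|z-P_{N_i}z\|$ are less than $2^{-i}$. With $\hat z=(P_{N_i}-P_{N_{i-1}})z$, the vector $\hat z-(S\hat z)u_{N_i}$ is supported in $(N_{i-1},N_i]$, lies in $\ker S$, and is within $5\cdot2^{-i}$ of $z$. By Lemma \ref{upper}, $(e_i)$ dominates both of the perturbed sequences. The errors are summable and $|a_i|\le\|\sum a_je_j\|$, so $(e_i)$ also dominates $(x_{n_i})$ and $(y_{n_i})$. By Lemma \ref{diag}, (d) fails.
\end{pf}

\begin{cor}\label{lp}
If $(e_i)$ is the usual basis of $\ell^p$ and $2<p<\infty$, then every operator $J\to J'$ is compact. In particular $J$ has Property {\rm (w)}. However, $J'$ is not weakly sequentially complete.
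\end{cor}

\begin{pf}
Theorem \ref{main} applies, and (d) holds because $n^{1-1/p}/n^{1/p}\to\infty$. For $m_1<n_1<\dots<m_r<n_r$, H\"older's inequality and (\ref{norm}) give
\[
\Bigl\|\sum_{i=1}^r(s_{n_i}-s_{m_i})\Bigr\|\le r^{1-1/p}.
\]
If $(\xi(s_n))$ diverged for some $\xi\in J''$, we could choose the indices so that all $\xi(s_{n_i}-s_{m_i})$ exceed a fixed $\delta>0$, which is impossible for large $r$. So $(s_n)$ is weakly Cauchy. Its weak* limit is $S$. But a weak* cluster point $\xi\in J''$ of $(u_j)$ satisfies $\xi(s_n)=0$ for all $n$ and $\xi(S)=1$. Hence no subsequence of $(s_n)$ converges weakly.
\end{pf}

\noindent{\em Remark}. The last argument, showing that $(s_n)$ has no weakly convergent subsequence, is valid for any $(e_i)$. The same conclusion holds for $(u_n)$, since a weak limit $u$ of a subsequence would have zero coordinates and $Su=1$.

\section{A non-reflexive space which shares Property (w) with its dual}

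As in \cite{L1}, this section uses \cite[Theorem 4.1]{BHO}: {\em if $(e_i)$ is a normalized basis of a reflexive space, then $\dim J''/J=1$.} It follows that $\dim J'''/J'=1$, and that $J$ and all its duals are separable and non-reflexive. None of them is weakly sequentially complete, because a weakly sequentially complete space with separable dual is reflexive.

In such a space, weak compactness of an operator can be tested on a single sequence of our choice. This makes estimates for general block bases unnecessary.

\begin{lem}\label{limits}
Let $X$ be separable with $\dim X''/X=1$, and let $(x_n)$ be a bounded sequence in $X$ with no weakly convergent subsequence. Suppose that an unconditional basis $(f_i)$ dominates $(x_{m_i}-x_{n_i})$ whenever $m_1<n_1<m_2<n_2<\cdots$. If $(f_i)$ does not dominate $(f_i')$, then $X$ has Property {\rm (w)}.
\end{lem}

\begin{pf}
Since $X'$ is separable, we may assume that $(x_n)$ converges weak* to some $\xi\in X''\setminus X$. Then $X''=X\oplus\mathbb{R}\xi$. Suppose that $T:X\to X'$ is not weakly compact, so that $T''\xi\notin X'$. Let $g\in X'$ be the restriction of $T''\xi$ to $X$. The functional $T''\xi-g$ on $X''$ is non-zero and vanishes on $X$, so it does not vanish at $\xi$. Hence the limits
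\[
\alpha=\lim_m\lim_n\langle x_n,Tx_m\rangle=(T''\xi)(\xi),\qquad
\beta=\lim_n\lim_m\langle x_n,Tx_m\rangle=\xi(g)
\]
are different. Scale $T$ so that $\alpha-\beta=2$. Then
\[
\lim_m\lim_p\lim_n\lim_q\langle x_p-x_q,T(x_m-x_n)\rangle=\alpha-\alpha-\beta+\alpha=2.
\]
So there are $m_1<p_1<n_1<q_1<m_2<\cdots$ with $\langle x_{p_i}-x_{q_i},T(x_{m_i}-x_{n_i})\rangle>1$ for all $i$. By Lemma \ref{diag}, $(f_i)$ dominates $(f_i')$, a contradiction.
\end{pf}

A basis is {\em subsymmetric} if it is unconditional and equivalent to all its subsequences; the equivalence constants are then uniformly bounded \cite[Section 3.a]{LT}.

\begin{pr}\label{both}
Let $(e_i)$ be a normalized subsymmetric basis of a reflexive space.\\
{\rm (a)} If $(e_i)$ does not dominate $(e_i')$, then $J$ has Property {\rm (w)}.\\
{\rm (b)} If $(e_i')$ does not dominate $(e_i)$, then $J'$ has Property {\rm (w)}.
\end{pr}

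\begin{pf}
By the remark after Corollary \ref{lp}, it is enough to check the domination hypothesis of Lemma \ref{limits} for $(u_n)$ with $f_i=e_i$, and for $(s_n)$ with $f_i=e_i'$. Let $m_1<n_1<m_2<n_2<\cdots$. Below, $C$ depends only on $(e_i)$.

(a) Let $x=\sum a_i(u_{m_i}-u_{n_i})$, and let $I_1<I_2<\cdots$ be as in (\ref{norm}). At most one $i$ has $m_i\in I_k$ and $n_i\notin I_k$; put $b_k=a_i$ for this $i$. At most one $i$ has $n_i\in I_k$ and $m_i\notin I_k$; put $c_k=a_i$ for this $i$. In either case use $0$ if there is no such $i$. Then $x(I_k)=b_k-c_k$. In both cases $i$ increases strictly with $k$, so subsymmetry bounds $\|\sum b_ke_{\min I_k}\|$ and $\|\sum c_ke_{\min I_k}\|$ by $C\|\sum a_ie_i\|$. Thus $\|x\|\le2C\|\sum a_ie_i\|$.

(b) Put $I_i=(m_i,n_i]$. For $x\in c_{00}$, subsymmetry and (\ref{norm}) give $\|\sum x(I_i)e_i\|\le C\|x\|$. Therefore
\[
\Bigl|\Bigl\langle x,\sum a_i(s_{m_i}-s_{n_i})\Bigr\rangle\Bigr|
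=\Bigl|\sum a_ix(I_i)\Bigr|\le C\|x\|\,\Bigl\|\sum a_ie_i'\Bigr\|,
\]
which is the required domination.
\end{pf}

This contains \cite[Proposition 6]{L1}. That result assumes the hypothesis of (b), together with an upper $p$-estimate for $(e_i)$ and the failure of the $\ell^p$ basis to dominate $(e_i')$. The last two conditions imply the hypothesis of (a).

\begin{ex}
Let $n_0=2$ and $n_{k+1}=n_k^5$. Put $w_1=w_2=1$, and $w_i=1/n_k$ for $n_k<i\le n_{k+1}$. Let $(e_i)$ be the unit vector basis of the Lorentz space $d(w,3/2)$, whose norm is
\[
\Bigl\|\sum a_ie_i\Bigr\|=\sup_\sigma\Bigl(\sum w_i|a_{\sigma(i)}|^{3/2}\Bigr)^{2/3},
\]
with $\sigma$ ranging over the permutations of $\N$. Then $J$ and $J'$ have Property {\rm (w)}, while neither $J$ nor any of its duals is weakly sequentially complete.
\end{ex}

\begin{pf}
The weights decrease to $0$ and are not summable, so $d(w,3/2)$ is reflexive and $(e_i)$ is a normalized $1$-symmetric basis \cite[Section 4.e]{LT}. For any $1$-symmetric basis, $\|\sum_{i\le n}e_i\|\,\|\sum_{i\le n}e_i'\|=n$ \cite[Proposition 3.a.6]{LT}. With $W_n=w_1+\dots+w_n$, we obtain
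\[
\Bigl\|\sum_{i\le n}e_i\Bigr\|\Big/\Bigl\|\sum_{i\le n}e_i'\Bigr\|=W_n^{4/3}/n .
\]
For $n=n_{k+1}$ we have $W_n\ge nw_n=n^{4/5}$, so the ratio is at least $n^{1/15}$. For $n=n_k^2$ we have $W_n\le n_k+n/n_k=2n^{1/2}$, so the ratio is at most $2^{4/3}n^{-1/3}$. Thus neither of $(e_i)$ and $(e_i')$ dominates the other, and Proposition \ref{both} applies.
\end{pf}

\section{Passing Property (w) to $C(K,E)$}

Let $K$ be a non-empty compact Hausdorff space and let $T\in L(C(K,E),F)$. The representing measure of $T$ is given by $G(A)x=T''(\chi_A\otimes x)$ for Borel sets $A\subseteq K$ and $x\in E$. For $y'\in F'$, the functional $T'y'$ is the $E'$-valued measure $G_{y'}$ with $\langle x,G_{y'}(A)\rangle=\langle y',G(A)x\rangle$, and its variation satisfies $|G_{y'}|(K)=\|T'y'\|$; see \cite{DU}. Following \cite{L1}, the pair $(K,E)$ is {\em simple} if, for every $F$, the following conditions force $T$ to be weakly compact:

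\medskip\noindent
(a) each $G(A)$ maps $E$ into $F$;\\
(b) each $G(A)$ is weakly compact;\\
(c) $\sup_{\|y'\|\le1}|G_{y'}|(A_n)\to0$ for every disjoint sequence of Borel sets $(A_n)$.
\medskip

We use three classical facts. If $F$ contains no copy of $c_0$, then every operator $C(K)\to F$ is weakly compact \cite[Theorem VI.2.15]{DU}, and every weakly unconditionally Cauchy series in $F$ converges unconditionally \cite[Proposition 2.e.4]{LT}. If $X'$ contains $c_0$, then $X$ contains a complemented copy of $\ell^1$ \cite[Proposition 2.e.8]{LT}.

\begin{lem}\label{ck}
Let $(K,E)$ be simple and let $F$ contain no copy of $c_0$. If all operators $E\to F$ are weakly compact, then so are all operators $T:C(K,E)\to F$.
\end{lem}

\begin{pf}
For $x\in E$, the operator $T_xf=T(f\otimes x)$ on $C(K)$ is weakly compact, so $G(A)x=T_x''\chi_A\in F$. This gives (a), and (b) follows from the hypothesis. If (c) fails, there are $\epsilon>0$, disjoint Borel sets $A_n$ and $y_n'\in U_{F'}$ with $|G_{y_n'}|(A_n)>\epsilon$. Choose finite Borel partitions $(A_{nj})_j$ of $A_n$ and vectors $x_{nj}\in U_E$ so that $z_n=\sum_jG(A_{nj})x_{nj}\in F$ satisfies $\langle z_n,y_n'\rangle>\epsilon$. For every $y'\in F'$,
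\[
\sum_n|\langle z_n,y'\rangle|\le\sum_n|G_{y'}|(A_n)\le\|T'y'\|.
\]
Hence $\sum z_n$ converges, although $\|z_n\|>\epsilon$. So (c) holds, and $T$ is weakly compact.
\end{pf}

\begin{thm}[Leung]
For a simple pair $(K,E)$, Property {\rm (w)} of $E$ is equivalent to Property {\rm (w)} of $C(K,E)$.
\end{thm}

\begin{pf}
Property (w) passes to complemented subspaces, which gives one implication. Suppose that $E$ has Property (w). The space $\ell^1$ embeds in its dual and so fails Property (w). Hence $E$ contains no complemented $\ell^1$, and $E'$ contains no $c_0$. We apply Lemma \ref{ck} three times.

First take $F=\ell^1$. The coordinates of an operator $E\to\ell^1$ form a weakly unconditionally Cauchy series in $E'$. This series converges unconditionally, so the operator is compact. By the lemma, $C(K,E)$ contains no complemented $\ell^1$, and so $C(K,E)'$ contains no $c_0$.

Next take $F=E'$, to see that all operators $C(K,E)\to E'$ are weakly compact. Any operator $R:E\to C(K,E)'$ is the restriction to $E$ of the adjoint of $R'|_{C(K,E)}$, so it is weakly compact as well. The lemma now applies with $F=C(K,E)'$ and gives the result.
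\end{pf}

\end{document}
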